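\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fy}{\varphi}

\begin{document}

\title[A Short Proof of Blowup for the Primitive Equations]
{A Short Proof of Finite-time Blowup for the Inviscid Primitive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao, Ibrahim, Nakanishi and Titi proved that smooth solutions of the inviscid primitive equations blow up in finite time if the initial velocity is built from a self-similar profile. We give a short proof of their theorem, for every nontrivial profile. Comparing two fluid particles on the axis of symmetry eliminates the pressure, and the Cauchy--Schwarz inequality then bounds the lifespan by an explicit integral of the initial data. One differentiation shows that this integral is finite for the profiles. The proof needs no formula for the pressure, no energy estimate and no uniqueness theorem. The same bound applies to data that are not self-similar, including real analytic data.
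\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

In the absence of viscosity, diffusion and rotation, the primitive equations of the ocean and the atmosphere read
\begin{align*}
&u_t+uu_x+vu_y+wu_z+p_x=0,\\
&v_t+uv_x+vv_y+wv_z+p_y=0,\\
&\Theta_t+u\Theta_x+v\Theta_y+w\Theta_z=0,\\
&p_z+\Theta=0,\qquad u_x+v_y+w_z=0,
\end{align*}
where $(u,v,w)$ is the velocity, $p$ the pressure and $\Theta$ the temperature. With full viscosity and diffusion, strong solutions are global \cite{CT}. For the inviscid system, Cao, Ibrahim, Nakanishi and Titi \cite{CINT} proved blowup already for flows with $v=\Theta=0$ that do not depend on $y$. They compute the pressure by vertical averaging and restrict the equations to an axis of symmetry, as was done for the Prandtl equation in \cite{EE}. This gives the nonlocal inviscid Proudman--Johnson equation, which has self-similar solutions $\fy(z)/(1-t)$ (see also \cite{CISY,Okamoto}). A uniqueness theorem, proved by an energy estimate, identifies the vertical velocity on the axis with such a solution.

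Wong \cite{Wong} proved blowup for a different class of data, without symmetry. He shows that convexity of $w_z$ on a vertical line is propagated, uses it to estimate the pressure, and arrives at a Riccati inequality. The profiles of \cite{CINT} do not satisfy his convexity hypothesis. For the stability and the fine structure of singularities we refer to \cite{CIL,CIQ}.

Here we prove the theorem of \cite{CINT} without computing the pressure or identifying the solution. Let $J$ be the vertical stretching factor of a particle on the axis, and let $d$ be the amount by which $w_z$ at this particle falls short of its maximum over the axis. Whatever the pressure is,
\[
\partial_t\big(J^2/d\big)=-J^2 .
\]
Hence $\int J^2\,dt$ is bounded in terms of the data. On the other hand, $J$ has mean one at all times, because the depth of the channel is fixed. For the data of \cite{CINT} these two facts are compatible only for a finite time.

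Particle trajectories are a standard tool for the Proudman--Johnson equation. They were used by Childress, Ierley, Spiegel and Young \cite{CISY}, and the evolution of the extreme slopes was used in \cite{CW}. The work closest to ours is that of Sarria and Saxton \cite{SS1,SS2} (see also \cite{Kogelbauer}). They derive a representation formula for the solution and an exact integral for its lifespan, which they analyze asymptotically when the initial slope behaves like a power near its maximum. Our lifespan bound is implicit in their integral, from which it follows by Minkowski's inequality. The contribution of this note is the direct proof of the bound, which bypasses the representation formula, together with a verification for the profiles that requires neither their construction nor their asymptotics.

In section \ref{S-2} we write the equations along the trajectories on the axis. In section \ref{S-3} we bound the lifespan, and in section \ref{S-4} we deduce the theorem. The proof uses no result from the papers cited above, and none of the remarks below.

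\section{Derivation of a reduced system along trajectories}\label{S-2}

As in \cite{CINT}, we study the two-dimensional system
\begin{equation}\label{PE}
u_t+uu_x+wu_z+p_x=0,\qquad p_z=0,\qquad u_x+w_z=0
\end{equation}
in the strip $\R\times[0,H]$, under the boundary and symmetry conditions
\begin{equation}\label{BC}
\begin{gathered}
w|_{z=0}=w|_{z=H}=0,\qquad u,w,p \text{ are $L$-periodic in } x,\\
u \text{ is odd in } x,\qquad w,p \text{ are even in } x.
\end{gathered}
\end{equation}
All that we require of a \emph{smooth solution on $[0,T)$} is that $u$, $u_x$ and $w$ be $C^1$ on $\R\times[0,H]\times[0,T)$.

Put $W(z,t)=w(0,z,t)$ and differentiate the first equation of \eqref{PE} in $x$. On the axis $x=0$ we have $u=u_z=0$ and $u_x=-W_z$, so
\begin{equation}\label{W}
W_{zt}+WW_{zz}=W_z^2+P(t),
\end{equation}
where $P=p_{xx}|_{x=0}$ is continuous and does not depend on $z$.

Let $Z(a,t)$ be the height of the particle on the axis that starts at $a\in[0,H]$:
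\[
Z_t=W(Z,t),\qquad Z(a,0)=a.
\]
Since $W$ is $C^1$ and vanishes at $z=0$ and $z=H$, this flow is defined and $C^1$ for $0\le t<T$, and it fixes both endpoints. Therefore $f(a,t)=W_z(Z(a,t),t)$ and $J=Z_a$ satisfy
\begin{equation}\label{reduced}
f_t=f^2+P(t),\qquad J_t=fJ,\qquad J(a,0)=1,\qquad \int_0^H J\,da=H.
\end{equation}

\section{Lifespan of the reduced system}\label{S-3}

\begin{proposition}\label{lifespan}
Suppose that \eqref{PE}--\eqref{BC} has a smooth solution on $[0,T)$. Let $f_0(a)=w_z(0,a,0)$ and $M=\max_{[0,H]}f_0$. Then, with the convention $1/0=\infty$,
\begin{equation}\label{bound}
\sqrt T\le\frac1H\int_0^H\frac{da}{\sqrt{M-f_0(a)}}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $a_*$ with $f_0(a_*)=M$. For $a$ with $f_0(a)<M$, let $d=f(a_*,t)-f(a,t)$. The pressure cancels in \eqref{reduced}, leaving $d_t=(2f+d)\,d$. Hence $d$ stays positive, and
\[
\Big(\frac{J^2}{d}\Big)_t=\frac{2fJ^2-(2f+d)J^2}{d}=-J^2.
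\]
Thus $\int_0^\tau J^2\,dt\le 1/(M-f_0(a))$ for $0<\tau<T$. This holds trivially if $f_0(a)=M$. By the Cauchy--Schwarz inequality in $t$,
\[
H\tau=\int_0^H\!\!\int_0^\tau J\,dt\,da\le\sqrt\tau\int_0^H\frac{da}{\sqrt{M-f_0(a)}}.
\]
Divide by $H\sqrt\tau$ and let $\tau\uparrow T$.
\end{proof}

\begin{remark}
If $f_0$ is convex and not constant, then $M-f_0(a)\ge c\min(a,H-a)$ for some $c>0$, so the integral in \eqref{bound} converges. In the symmetric setting this covers the data of \cite{Wong}. For the parabola $W(z,0)=z(H-z)$ of \cite{CISY}, which is the trace of real analytic data (use it in place of $\fy$ in \eqref{data} below), we get $T\le 2/H$.
\end{remark}

\section{Blowup for the primitive equations}\label{S-4}

The profiles of \cite{CINT} are the solutions of the boundary value problem
\begin{equation}\label{profile}
\fy'-(\fy')^2+\fy\fy''+m^2=0,\quad \fy(0)=\fy(H)=0,\quad m^2=\frac2H\int_0^H(\fy')^2\,dz.
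\end{equation}
We can now prove the main theorem of that paper.

\begin{theorem}\label{main}
Let $\fy\not\equiv0$ solve \eqref{profile} and let $k\ge1$ be an integer. Every smooth solution of \eqref{PE}--\eqref{BC} that starts from
\begin{equation}\label{data}
u_0=-\frac{L}{2\pi k}\sin\Big(\frac{2\pi kx}{L}\Big)\fy'(z),\qquad
w_0=\cos\Big(\frac{2\pi kx}{L}\Big)\fy(z)
\end{equation}
blows up in finite time. More precisely, if it is smooth on $[0,T)$, then $T\le\max\fy'$.
\end{theorem}

\begin{proof}
Here $f_0=\fy'=-u_x(0,\cdot,0)$ belongs to $C^1[0,H]$, and $M=\max\fy'>0$. At a maximum point of $\fy'$, either $\fy''=0$ (in the interior) or $\fy=0$ (at an endpoint). So \eqref{profile} gives $M^2-M=m^2>0$. Hence $M>1$, and $s^2-s-m^2>0$ for every $s>M$.

Fix $s>M$ and put $h=s-\fy'>0$. By \eqref{profile},
\[
\Big(\frac{2\fy}{\sqrt h}\Big)'=\frac{2\fy'h+\fy\fy''}{h^{3/2}}
=\frac{h-h^2+(s^2-s-m^2)}{h^{3/2}}\ge\frac1{\sqrt h}-\sqrt h .
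\]
The left side has integral zero and $h$ has mean $s$, so
\[
\frac1H\int_0^H\frac{dz}{\sqrt{s-\fy'}}\le\frac1H\int_0^H\sqrt h\,dz\le\sqrt s .
\]
Let $s\downarrow M$. Monotone convergence and Proposition \ref{lifespan} give $T\le M$.
\end{proof}

As in \cite{CINT}, the theorem limits the lifespan of a given smooth solution and makes no claim about local existence. That paper contains two further facts, which are not part of the statement of the theorem. We close with short proofs of both.

\begin{remark}[The solution on the axis]
For the data \eqref{data} one has in fact $T\le1$ and $W=\fy/(1-t)$. This follows from \eqref{reduced} alone, without section \ref{S-3} and again without a uniqueness theorem for \eqref{W}.

We start from the known linearization (see \cite{CISY,SS1}): by \eqref{reduced}, $1/J$ solves $\ddot y=-Py$ with initial values $(1,-\fy'(a))$. So $1/J=A(t)-B(t)\fy'(a)$, where $A$ and $B$ are the solutions with initial values $(1,0)$ and $(0,1)$, and $A\dot B-\dot AB=1$. Using \eqref{profile} we find
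\begin{equation}\label{two}
(Z_t)_a=(\dot B\fy'-\dot A)J^2,\qquad (\fy J)_a=\big((A-B)\fy'-m^2B\big)J^2 .
\end{equation}
Both $Z_t$ and $\fy J$ vanish at $a=0$ and $a=H$. Integrating \eqref{two} therefore gives $\dot A=\mu\dot B$ and $m^2B=\mu(A-B)$, where $\mu(t)=\int\fy'J^2da\big/\int J^2da$. In particular $m^2B\dot B=(A-B)\dot A$, so that $D=A^2-AB-m^2B^2$ satisfies
\[
\dot D=\dot AB-A\dot B=-1,\qquad D\dot B=(A-B)(A\dot B-\dot AB)=A-B.
\]
Hence $A-B=(1-t)\dot B$ and $m^2B=(1-t)\dot A$, and \eqref{two} yields
\[
\fy(a)J=(1-t)Z_t=(1-t)W(Z,t).
\]
This cannot hold at $t=1$, since $J>0$ and $\fy\not\equiv0$. Thus $T\le1$. Differentiating the same identity in $t$ shows that $V=(1-t)W$ satisfies $V_t+WV_z=W_zV$. This says that $V_t=0$, so $V=\fy$.
\end{remark}

\begin{remark}[Existence of profiles]
The positive profiles constructed in \cite{CINT}, following \cite{CISY}, have a simple parametrization. Given $0<\gamma<1$, set
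\[
z=c\int_0^\theta\tan^\gamma\!\sigma\,d\sigma,\qquad
\fy=\frac{c}{2\gamma}\sin^{1+\gamma}\!\theta\,\cos^{1-\gamma}\!\theta,\qquad 0\le\theta\le\frac\pi2,
\]
with $c>0$ chosen so that $z(\pi/2)=H$. Then $\fy(0)=\fy(H)=0$, and the derivatives with respect to $z$ are
\[
\fy'=\frac12+\frac{\cos2\theta}{2\gamma},\qquad
\fy''=-\frac{2}{c\gamma}\sin^{1-\gamma}\!\theta\,\cos^{1+\gamma}\!\theta .
\]
So $\fy\in C^2[0,H]$ and $\fy'-(\fy')^2+\fy\fy''=(1-\gamma^{-2})/4$. Integration over $[0,H]$ shows that this constant equals $-\frac2H\int_0^H(\fy')^2dz$, which is \eqref{profile}. These profiles are not $C^3$ at $z=0$, but the data \eqref{data} have all the spatial regularity required in section \ref{S-2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CINT} C. Cao, S. Ibrahim, K. Nakanishi and E.S. Titi, \emph{Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics}, Comm. Math. Phys. \textbf{337} (2015), 473--482; arXiv:1210.7337.

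\bibitem{CT} C. Cao and E.S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. \textbf{166} (2007), 245--267.

\bibitem{CISY} S. Childress, G.R. Ierley, E.A. Spiegel and W.R. Young, \emph{Blow-up of unsteady two-dimensional Euler and Navier--Stokes solutions having stagnation-point form}, J. Fluid Mech. \textbf{203} (1989), 1--22.

\bibitem{CIL} C. Collot, S. Ibrahim and Q. Lin, \emph{Stable singularity formation for the inviscid primitive equations}, arXiv:2112.09759.

\bibitem{CIQ} C. Collot, S. Ibrahim and L. Qian, \emph{Near-blowup asymptotic analysis and analytical extension for the inviscid primitive equations}, arXiv:2610.28403.

\bibitem{CW} A. Constantin and M. Wunsch, \emph{On the inviscid Proudman--Johnson equation}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{85} (2009), 81--83.

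\bibitem{EE} W. E and B. Engquist, \emph{Blowup of solutions of the unsteady Prandtl's equation}, Comm. Pure Appl. Math. \textbf{50} (1997), 1287--1293.

\bibitem{Kogelbauer} F. Kogelbauer, \emph{On the global well-posedness of the inviscid generalized Proudman--Johnson equation using flow map arguments}, arXiv:1902.03787.

\bibitem{Okamoto} H. Okamoto, \emph{Well-posedness of the generalized Proudman--Johnson equation without viscosity}, J. Math. Fluid Mech. \textbf{11} (2009), 46--59.

\bibitem{SS1} A. Sarria and R. Saxton, \emph{Blow-up of solutions to the generalized inviscid Proudman--Johnson equation}, J. Math. Fluid Mech. \textbf{15} (2013), 493--523; arXiv:1306.4437.

\bibitem{SS2} A. Sarria and R. Saxton, \emph{The role of initial curvature in solutions to the generalized inviscid Proudman--Johnson equation}, arXiv:1306.4449.

\bibitem{Wong} T.K. Wong, \emph{Blowup of solutions of the hydrostatic Euler equations}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1119--1125; arXiv:1211.0113.

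\end{thebibliography}

\end{document}
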